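\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{nono}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mC}{\operatorname{mC}}
\newcommand{\csm}{c_{\rm SM}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\Fl}{\mathcal F\ell}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\St}{\mathcal S}
\newcommand{\cross}{\tikz[scale=.35,baseline=1pt]{\draw[gray](0,0)rectangle(1,1);\draw[thick](0,.5)--(1,.5) (.5,0)--(.5,1);}}
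\newcommand{\elbow}{\tikz[scale=.35,baseline=1pt]{\draw[gray](0,0)rectangle(1,1);\draw[thick](0,.5)arc(90:0:.5) (.5,1)arc(180:270:.5);}}

\title{Closed formulas for characteristic classes of square-zero Borel orbits and of nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudnicki and Weber computed four classes of the Borel orbits of square-zero upper-triangular matrices by Demazure--Lusztig recursions: the fundamental classes in cohomology and K-theory, the Chern--Schwartz--MacPherson class and the motivic Chern class. We solve these recursions. For every square-zero Borel orbit, upper-triangular or not, each class is a sum over pipe dreams of products of explicit weights, one weight for each matrix entry. The formula for the fundamental class comes from a reduced Gr\"obner degeneration. With another boundary condition the same weights apply to matrices of any nilpotence order. They give the four classes of all nilpotent orbits of $\GL_n$ and of their Schubert strata.
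\end{abstract}

The Borel group $B\subset\GL_n$ has finitely many orbits of square-zero matrices in the space $\NN$ of strictly upper-triangular matrices. To such an orbit $\OO$ one attaches four torus-equivariant classes
\[
[\overline\OO],\qquad \csm(\OO),\qquad [\overline\OO]_K,\qquad \mC(\OO).
\]
By the main theorem of Rudnicki and Weber \cite{RW}, certain operators $\beta_i$, $A_i$, $\beta^K_i$, $A^K_i$ carry the classes of an orbit to those of the next larger orbit obtained by the reflection $s_i$. For $[\overline\OO]$ this goes back to Di Francesco, Knutson and Zinn-Justin, see \cite{KZ1}. Weber \cite{We} later extended the recursion to orbits which are not upper-triangular, and to elliptic classes.
\medskip

These operators have denominators, and the class emerges only after many cancellations. Moreover, they need an initial value, which for square-zero matrices is supplied by an orbit whose closure is a linear space. We give formulas without recursion or denominators, and we allow any nilpotence order.

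\begin{nono}[Theorems \ref{th:sq}, \ref{th:groebner} and \ref{th:nil}]\
\begin{enumerate}
\item Let $\OO\subset\gl_n$ be the $B$-orbit of any square-zero matrix. Each of its four classes is a sum, over pipe dreams in the $n\times n$ grid, of products of the weights in table \eqref{table}. For instance
\[
\csm(\OO\subset\gl_n)=\sum_{D}\ \prod_{(i,j)\text{ a cross of }D}(u+t_i-t_j).
\]
\item The closure $\overline\OO$ degenerates to a reduced union of coordinate subspaces, one for each reduced pipe dream.
\item Stratify the nilpotent cone by the position of the spaces $\ker A\cap\operatorname{im}A^{k}$ relative to the standard flag. The four classes of every stratum are sums of products of the same weights, over colourings of a grid with two sides glued. In particular, this gives the four classes of every nilpotent $\GL_n$-orbit.
\end{enumerate}
\end{nono}

The sums have no cancellation, in the following sense. In cohomology they have nonnegative coefficients as polynomials in the weights $u+t_i-t_j$. In K-theory they are built by addition and multiplication from $\xi$, $1-\xi$, $-y$ and $1+y$, where $\xi$ runs over the characters of the coordinate functions.
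\medskip

The orbits lying in a rectangular corner block are matrix Schubert cells. For them closed formulas are known. Knutson and Miller \cite{KM} treat the fundamental classes and the degeneration, Knutson and Zinn-Justin \cite{KZ2} give a pipe dream formula for $\csm$, and Feh\'er, Rim\'anyi and Weber \cite{FRW} express $\mC$ by weight functions. Hamaker, Marberg and Pawlowski \cite{HMP} found pipe dreams for fundamental classes in symmetric and skew-symmetric matrices.

We prove part 1 by presenting $\gl_n$ as a slice to the orbits of a centralizer on the flag variety of $\C^{2n}$. The computation is then modelled on the restriction formulas for Schubert classes of Andersen--Jantzen--Soergel and Billey \cite{Bi}, and for stable envelopes of Su \cite{Su}. Part 2 follows Knutson's treatment of Schubert patches \cite{Kn}. The strata in part 3 are open subsets of affine Schubert cells, by Lusztig \cite{Lu}. The Demazure--Lusztig recursion for Schubert cells is well known, see \cite{AMSS} and, for the affine setting, \cite{SXZ}. Our contribution is its solution on the $n\times n$ grid. Grids with two glued sides were used by Garbali and Gunna \cite{GG} in the theory of Macdonald functions.
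\medskip

We work in type $A$ and do not treat elliptic classes. The strata in part 3 are in general unions of $B$-orbits. For nilpotence order at least three the individual $B$-orbits can form infinite families, and we do not compute their classes.
\medskip

Content: The formulas are stated in \S\ref{sec:formulas} and illustrated in \S\ref{sec:examples}. The weights are derived in \S\ref{sec:line}. Square-zero matrices are treated in \S\ref{sec:slice}, and arbitrary nilpotent matrices in \S\ref{sec:nil}.

\section{Parametrization of the strata and the formulas}\label{sec:formulas}

\subsection{The weights}
Let $V=\C^n$ have the standard basis $\varepsilon_1,\dots,\varepsilon_n$ and the standard flag $F_\bullet$. The torus $\T=(\C^*)^n\times\C^*$ acts on $\gl_n$ by conjugation and scaling. The entry $(i,j)$ has the character
\[
\chi_{ij}=u\,t_i/t_j .
\]
In cohomology characters are written additively.

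Let $\Omega$ be an invariant locally closed subset of pure dimension in a smooth $\T$-variety. We write $\cl(\Omega)$ for any one of the classes $[\overline\Omega]$, $\csm(\Omega)$, $[\overline\Omega]_K$, $\mC(\Omega)$. Here $[\overline\Omega]_K$ is the class of the structure sheaf. For a character $\chi$ let $x$ be its additive form and let $\xi=\chi^{-1}$. Thus $x_{ij}=u+t_i-t_j$ and $\xi_{ij}=t_j/(ut_i)$. Each class has five weights:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc|c}
&\multicolumn{2}{c|}{\text{generic}}&\multicolumn{2}{c|}{\text{special}}&\text{neutral}\\
\cl&\text{cross }e(\chi)&\text{elbow }a(\chi)&\text{cross }e'(\chi)&\text{elbow }a'(\chi)&c(\chi)\\ \hline
{[\,\cdot\,]}&x&1&0&1&1\\
\csm&x&1&x&1&1+x\\
{[\,\cdot\,]_K}&1-\xi&1&0&\xi&1\\
\mC&1-\xi&(1+y)\xi&-y(1-\xi)&1+y&1+y\xi
\end{array}
\end{equation}
Note that $e$ is the Euler class. We extend $e$ and $c$ multiplicatively to representations. Below, a diagram assigns to each box $(i,j)$ one column of the table. Its weight $\wt$ is the product of the corresponding entries evaluated at $\chi_{ij}$.

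\subsection{Square-zero matrices}
A \emph{link pattern} $w$ is a set of arrows $j\to i$ on $\{1,\dots,n\}$, all of whose endpoints are distinct. Let $N_w$ send $\varepsilon_j$ to $\varepsilon_i$ for each arrow $j\to i$, and kill the other basis vectors. By \cite{BR}, every square-zero $B$-orbit in $\gl_n$ contains exactly one $N_w$. We denote this orbit by $\OO_w$ and its closure by $X_w$. It lies in $\NN$ if and only if $j>i$ for every arrow.

Number the rows of an $n\times n$ grid downwards and the columns from left to right. A \emph{pipe dream} is a filling of the grid by crosses \cross\ and elbows \elbow. An elbow joins west to south and north to east. Let $h_i$ be the pipe entering row $i$ from the west, and $v_i$ the pipe entering column $i$ from the north. We call $h_i$ and $v_i$ \emph{partners}.

\begin{defn}
A pipe dream belongs to $PD(w)$ if the following holds. Whenever $h_i$ leaves through the bottom, so does $v_i$, and the resulting arrows
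\[
(\text{exit column of }h_i)\longrightarrow(\text{exit column of }v_i)
\]
are exactly the arrows of $w$. It is \emph{reduced} if it has exactly $n^2-\dim\OO_w$ crosses.
\end{defn}

We will see that this is the least possible number of crosses in $PD(w)$.

Lay the tiles row by row, from left to right in each row. At every moment the laid part is bounded on the south-east by a lattice path of $2n$ edges, the \emph{frontier}. It runs from the south-west corner of the grid to the north-east corner, and it meets every pipe once. Just before the box $(i,j)$ is filled, its west and north edges occupy the positions $k$ and $k+1$ of the frontier, where $k=n-i+j$. The box is \emph{generic} if at that moment
\begin{itemize}
\item the west pipe is an $h$ and the north pipe is a $v$, or
\item the two pipes are of the same kind, and the partner of the west pipe comes later on the frontier than the partner of the north pipe.
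\end{itemize}
Otherwise the box is \emph{special}.

\begin{theorem}\label{th:sq}
For every link pattern $w$,
\[
\cl(\OO_w\subset\gl_n)=\sum_D\wt(D).
\]
For $\csm$ and $\mC$ the sum is over $PD(w)$. For the two fundamental classes it is over the reduced elements of $PD(w)$.
\end{theorem}

The classes of \cite{RW} are taken in $\NN$. They are obtained as follows.

\begin{prop}\label{pr:upper}
If $\OO_w\subset\NN$, then every $D\in PD(w)$ has generic crosses in all boxes with $i\ge j$. Hence $\cl(\OO_w\subset\NN)$ is the same sum with these boxes omitted from the products.
\end{prop}

\begin{proof}
Pipes move only east and south. If $h_i$ leaves at the bottom of column $j$, then $v_i$ leaves further to the left, so $i<j$. Suppose there is an elbow $(i,j)$ with $i\ge j$. Choose one with $j$ minimal, and then with $i$ maximal. Then $h_i$ leaves at the bottom of column $j$, a contradiction.

So for $i\ge j$ the west pipe of the box $(i,j)$ is $h_i$, and the north pipe leaves at the bottom of column $j$. If the north pipe is a $v$, the box is generic. If it is $h_l$, then $v_l$ meets the frontier under a box $(i,j')$ with $j'<j$. The pipe $v_i$ stays in the columns $\ge i$, so it comes later, and the box is again generic.

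Finally, the push-forward from $\NN$ to $\gl_n$ is multiplication by $\prod_{i\ge j}e(\chi_{ij})$.
\end{proof}

\subsection{Arbitrary nilpotent matrices}
For a nilpotent matrix $A$ consider the decreasing filtration
\[
K_0(A)=V,\qquad K_k(A)=\ker A\cap\operatorname{im}A^{k-1}\quad(k\ge1).
\]
Let $\kappa_j(A)$ be the largest $k$ such that $K_k(A)\cap F_j\neq K_k(A)\cap F_{j-1}$. The nonzero numbers $\kappa_j(A)$ are the sizes of the Jordan blocks. For a word $\kappa\in\mathbb Z_{\ge0}^n$ with sum $n$ put
\[
\St_\kappa=\{A\text{ nilpotent}\ |\ \kappa(A)=\kappa\}.
\]
Thus $A\mapsto K_\bullet(A)$ maps each nilpotent orbit onto a partial flag variety, and the sets $\St_\kappa$ are the preimages of the Schubert cells.

Now number the rows of the grid \emph{upwards}. A \emph{colouring of type} $\kappa$ assigns a nonnegative integer to every edge, subject to the following rules.
\begin{itemize}
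\item All west boundary edges have colour $0$. The south boundary reads $\kappa_1,\dots,\kappa_n$.
\item The colour at the top of column $i$ is one more than the colour at the east end of row $i$.
\item If a box has west and north colours $(p,q)$, then its south and east colours are $(p,q)$ or $(q,p)$.
\end{itemize}
The box is neutral if $p=q$, generic if $p<q$, and special if $p>q$. For $p\neq q$ the output $(p,q)$ is an elbow and the output $(q,p)$ is a cross. Let $Z_\kappa$ be the sum of the weights of all colourings of type $\kappa$.

\begin{theorem}\label{th:nil}
For each of the four classes, $\cl(\St_\kappa\subset\gl_n)=Z_\kappa$.
\end{theorem}

Consider the nilpotent $\GL_n$-orbit of Jordan type $\lambda$, with $\lambda$ padded by zeros to length $n$. Its classes $\csm$ and $\mC$ are the sums of $Z_\kappa$ over all rearrangements $\kappa$ of $\lambda$. Its two fundamental classes equal $Z_\kappa$ for the increasing rearrangement, since that stratum is dense.

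\section{Examples of computations}\label{sec:examples}

\begin{ex}
Let $n=4$ and $w=\{2\to1,\ 4\to3\}$. There are six pipe dreams. Their sets of elbows are
\[
\{12,34\},\qquad\{12,24,34\},\qquad\{12,13,24\},
\]
each with or without the box $14$. The only special box is $34$ in the second case. Hence $\mC(\OO_w\subset\NN)$ is the product of $(1+y)^2\xi_{12}(1-\xi_{23})(1+y\xi_{14})$ and
\[
(1-\xi_{13})(1-\xi_{24})\xi_{34}+(1+y)(1-\xi_{13})\xi_{24}+(1+y)\xi_{13}\xi_{24}(1-\xi_{34}).
\]
Two pipe dreams are reduced. They give $[X_w]=x_{23}(x_{13}+x_{34})=(u+t_2-t_3)(2u+t_1-t_4)$. Both results agree with \cite[\S5.2]{RW}.
\end{ex}

\begin{ex}
Let $n=2$ and $\kappa=(0,2)$. The stratum is dense in the nilpotent cone. There are two colourings, with the east colours of rows $1,2$ equal to $(0,1)$ and $(1,0)$. They give
\begin{align*}
[\overline\St_\kappa]&=x_{22}x_{12}+x_{22}x_{21}=2u^2,\\
[\overline\St_\kappa]_K&=(1-\xi_{22})\big((1-\xi_{12})+(1-\xi_{21})\xi_{12}\big)=(1-u^{-1})(1-u^{-2}).
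\end{align*}
These are the classes of the complete intersection $\operatorname{tr}A=\det A=0$.
\end{ex}

\section{Localization along a projective line}\label{sec:line}

For $\Omega\subset M$ and a fixed point $p\in M$ put
\[
\langle\Omega\rangle_p=\cl(\Omega)_{|p}\,/\,c(T_pM).
\]
If $f$ is a smooth equivariant map, then
\begin{equation}\label{pullback}
\langle f^{-1}\Omega\rangle_p=\langle\Omega\rangle_{f(p)}.
\end{equation}
For the fundamental classes this is flat pull-back. For $\csm$ and $\mC$ it is the equivariant Verdier--Riemann--Roch formula \cite{Oh,AMSS}, which says that $\cl(f^{-1}\Omega)=c(T_f)\,f^*\cl(\Omega)$. We also use that $\csm$ and $\mC$ are additive and commute with proper push-forward.

\begin{lemma}\label{le:line}
Let $\pi:M\to M'$ be an equivariant $\PP^1$-bundle of smooth varieties. Suppose that $\pi$ maps $\Omega^-$ isomorphically onto a locally closed subset, and put $\Omega^+=\pi^{-1}\pi(\Omega^-)\setminus\Omega^-$. For the class $[\,\cdot\,]_K$ assume also that $\overline{\Omega^+}$ is normal. Let $p,p'$ be the two fixed points of a fiber, whose tangent character at $p'$ is $\chi\ne1$. Then
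\begin{align*}
c(\chi)\,\langle\Omega^-\rangle_{p'}&=e(\chi)\,\langle\Omega^+\rangle_p+a'(\chi)\,\langle\Omega^-\rangle_p,\\
c(\chi)\,\langle\Omega^+\rangle_{p'}&=a(\chi)\,\langle\Omega^+\rangle_p+e'(\chi)\,\langle\Omega^-\rangle_p.
\end{align*}
\end{lemma}

\begin{proof}
We have $\pi_*\cl(\Omega^-)=\cl(\pi\Omega^-)$. Only the class $[\,\cdot\,]_K$ needs an argument. The closure $Y$ of $\Omega^-$ maps birationally onto the normal variety $\pi(Y)$, so $\pi_*\OO_Y=\OO_{\pi(Y)}$. The sheaf $R^1\pi_*\OO_Y$ is a quotient of $R^1\pi_*\OO_M=0$.

Write $f^\pm=\langle\Omega^\pm\rangle_p$, $g^\pm=\langle\Omega^\pm\rangle_{p'}$ and $z=\langle\pi\Omega^-\rangle_{\pi(p)}$. Localization on the fiber gives
\[
z=\frac{c(\chi^{-1})}{e(\chi^{-1})}f^-+\frac{c(\chi)}{e(\chi)}g^-.
\]
By \eqref{pullback} we have $z=f^+=g^+$ for the fundamental classes, and $z=f^-+f^+=g^-+g^+$ for $\csm$ and $\mC$. Solving for $g^\pm$ gives the table. For example, for $\mC$ we get
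\begin{align*}
(1+y\xi)g^-&=(1-\xi)(f^-+f^+)+(\xi+y)f^-=(1-\xi)f^++(1+y)f^-,\\
(1+y\xi)g^+&=(1+y\xi)(f^-+f^+-g^-)=(1+y)\xi f^+-y(1-\xi)f^-.\qedhere
\end{align*}
\end{proof}

\section{Square-zero orbits as slices in a flag variety}\label{sec:slice}

\subsection{Orbits of a centralizer}
Let $E=V\oplus V$ have the basis $v_j=(\varepsilon_j,0)$, $h_i=(0,\varepsilon_i)$, with the characters $t_j$ and $ut_i$. Define $J:E\to E$ by $Jh_i=v_i$ and $Jv_i=0$. Let $H\subset\GL(E)$ be the centralizer of $J$. The torus rescales $J$, so it normalizes $H$. Let $\Fl$ be the variety of complete flags $G_\bullet$ in $E$, and let $\pi_k:\Fl\to\Fl_k$ forget $G_k$.

A \emph{matching} $\sigma$ is a link pattern with $n$ arrows on $\{1,\dots,2n\}$. Write $k^*$ for the partner of $k$. Let $\Omega_\sigma$ be the set of flags $G_k=\operatorname{span}(b_1,\dots,b_k)$, where $b$ is a basis with $Jb_k=b_{k^*}$ for the sources $k$ and $Jb_k=0$ for the targets. Let $Y_\sigma$ be the closure of $\Omega_\sigma$.

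We call $\sigma$ \emph{generic at} $k$ if $k$ is a source and $k+1$ is a target, or if both are of the same kind and $k^*>(k+1)^*$. Otherwise $\sigma$ is \emph{special at} $k$. The transposition $s_k$ interchanges these two cases. Part 1 of the next lemma is a form of the classification in \cite{BR}, and part 4 is also known from \cite{BP}.

\begin{lemma}\label{le:orbits}\
\begin{enumerate}
\item The sets $\Omega_\sigma$ are the distinct $H$-orbits in $\Fl$. They are $\T$-invariant.
\item If $\sigma$ is special at $k$, then $\pi_k$ maps $\Omega_\sigma$ isomorphically onto its image, and $\pi_k^{-1}\pi_k(\Omega_\sigma)=\Omega_\sigma\sqcup\Omega_{s_k\sigma}$.
\item The flag $p_0$ given by the basis $(h_n,\dots,h_1,v_1,\dots,v_n)$ lies in the open orbit.
\item Every $Y_\sigma$ is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $L=\ker J=\operatorname{im}J$. Since $k=\dim(G_k\cap L)+\dim JG_k$, at each step exactly one of the chains $G_\bullet\cap L$ and $JG_\bullet$ grows. Choose a basis of $L$ adapted to both chains. If the first chain grows at $k$, let $b_k$ be its new basis vector. If the second grows, let $b_k\in G_k$ be a preimage under $J$ of its new basis vector. So every flag lies in some $\Omega_\sigma$. Two bases with the same matching differ by an element of $H$. The matching is determined by the numbers $\dim(JG_k\cap G_l)$, which are invariant under $H$ and $\T$.

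2. Take $G\in\Omega_\sigma$ with its basis $b$. For $z\in\C$ let $g_z$ send $b_{k+1}$ to $b_{k+1}+zb_k$. If $k$ and $k+1$ are of the same kind, let it also send $b_{(k+1)^*}$ to $b_{(k+1)^*}+zb_{k^*}$. Let it fix the other basis vectors. Since $\sigma$ is special at $k$, the map $g_z$ commutes with $J$ and fixes $G$. These maps act transitively on the complement of $G$ in its fiber. That complement contains the flag with $b_k,b_{k+1}$ interchanged, which lies in $\Omega_{s_k\sigma}\neq\Omega_\sigma$. So $\pi_k$ is injective on the orbit $\Omega_\sigma$, and both claims follow.

3. By part 2 the matching of the open orbit is generic at every $k$. The only such matching has the sources $1,\dots,n$ and $k^*=2n+1-k$. It is the matching of $p_0$.

4. By part 2 the divided difference $\pi_k^*\pi_{k*}$ sends $[Y_\sigma]$ to $[Y_{s_k\sigma}]$ or to $0$. The coefficients of $[Y_\sigma]$ in the Schubert basis of $H^*(\Fl)$ are obtained by applying $\operatorname{codim}Y_\sigma$ divided differences. Hence they are $0$ or $1$. By Brion's theorem \cite[Theorem 1]{Br}, an irreducible subvariety of a flag variety with this property is normal.
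\end{proof}

\subsection{The slice}
Start from the ordered basis of $p_0$ and go through the boxes row by row. At the box $(i,j)$, the positions $k=n-i+j$ and $k+1$ hold $h_i$ and some vector $b$. Replace this pair by $(b+z_{ij}h_i,\ h_i)$. After $l$ boxes we obtain an equivariant map
\[
\varphi_l:\C^l\to\Fl .
\]
We write $z_l$ for the coordinate of the $l$-th box and put $p_l=\varphi_l(0)$. Letting $z_l$ take the value $\infty$ extends $\varphi_l$ to
\[
\bar\varphi_l:\C^{l-1}\times\PP^1=\C^{l-1}\times_{\Fl_k}\Fl\longrightarrow\Fl .
\]
At $z_l=\infty$ this map equals $\varphi_{l-1}$. The last map $\varphi=\varphi_{n^2}$ is defined on the matrices $A=(z_{ij})$. The first $n$ spaces of $\varphi(A)$ are the graphs
\[
G_j=\{(q,Aq)\ |\ q\in F_j\}.
\]

\begin{lemma}\label{le:smooth}
The maps $H\times\C^l\to\Fl$ and $H\times\C^{l-1}\times\PP^1\to\Fl$, given by $g\cdot\varphi_l$ and $g\cdot\bar\varphi_l$, are smooth.
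\end{lemma}

\begin{proof}
For $l=0$ this is Lemma \ref{le:orbits}(3). The second map is the base change along $\pi_k$ of the composition $H\times\C^{l-1}\to\Fl\to\Fl_k$, which is smooth by induction. The first map is its restriction to an open set.
\end{proof}

Put $U_\sigma=\varphi^{-1}(\Omega_\sigma)$. It is empty or has the same pure codimension as $\Omega_\sigma$. Let $\T$ act on $H$ by conjugation. Applying \eqref{pullback} to the two smooth maps from $H\times\gl_n$ to $\Fl$ and to $\gl_n$, we get
\begin{equation}\label{slice}
\cl(U_\sigma\subset\gl_n)=c(\gl_n)\,\langle\Omega_\sigma\rangle_{p_{n^2}}.
\end{equation}
Say that $\sigma$ \emph{extends} $w$ if the arrows of $\sigma$ with source in $\{1,\dots,n\}$ are exactly the arrows of $w$.

\begin{lemma}\label{le:union}
The orbit $\OO_w$ is the disjoint union of the sets $U_\sigma$ with $\sigma$ extending $w$.
\end{lemma}

\begin{proof}
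Let $A\in U_\sigma$, and let $b$ be a basis for $\varphi(A)$ as in the definition of $\Omega_\sigma$. Since $J(q,Aq)=(Aq,0)$, we have $A^2=0$ if and only if $JG_n\subset G_n$. This holds if and only if $\sigma$ extends some link pattern $w$.

In that case write $b_j=(q_j,Aq_j)$ for $j\le n$. The basis $q_1,\dots,q_n$ is adapted to $F_\bullet$. We have $Aq_j=q_i$ for each arrow $j\to i$ of $w$, and $A$ kills the other $q_j$. So $A\in\OO_w$.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{th:sq}]
A filling $D$ of the first $l$ boxes defines a matching $\sigma(D)$ on the frontier, with arrows from $h_i$ to $v_i$. Adding an elbow does not change the matching, and adding a cross applies $s_k$. The new box is generic exactly when $\sigma(D)$ is generic at $k$. We claim that
\[
c(\C^l)\,\langle\Omega_\sigma\rangle_{p_l}=\sum_{\sigma(D)=\sigma}\wt(D),
\]
where $D$ runs over the fillings of the first $l$ boxes. For $l=0$ this follows from Lemma \ref{le:orbits}(3). The points $p_{l-1}$ and $p_l$ lie in one fiber of $\pi_k$, whose tangent character at $p_l$ is $\chi_{ij}$. So the inductive step is Lemma \ref{le:line}, which applies by Lemma \ref{le:orbits}(2) and (4).

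By \eqref{slice} we obtain, with $D$ now running over pipe dreams,
\begin{equation}\label{fine}
\cl(U_\sigma\subset\gl_n)=\sum_{\sigma(D)=\sigma}\wt(D).
\end{equation}
A pipe dream $D$ lies in $PD(w)$ exactly when $\sigma(D)$ extends $w$. Lemma \ref{le:union} and additivity now prove the theorem for $\csm$ and $\mC$.

Let $\sigma_w$ be the matching for which $U_{\sigma_w}$ is dense in $\OO_w$. By \eqref{fine}, the fundamental classes of $X_w$ are sums over the pipe dreams with $\sigma(D)=\sigma_w$ and with no special cross. It remains to show that these are the reduced ones.

Let $D\in PD(w)$. The set $U_{\sigma(D)}$ is nonempty, because by \eqref{fine} its class $\csm$ is positive at $t=0$, $u=1$. By Lemma \ref{le:orbits}(2),
\[
\#\{\text{generic crosses}\}-\#\{\text{special crosses}\}=\operatorname{codim}U_{\sigma(D)}\ge\operatorname{codim}\OO_w ,
\]
with equality exactly when $\sigma(D)=\sigma_w$. So $D$ has at least $\operatorname{codim}\OO_w$ crosses. It has exactly that many if and only if $\sigma(D)=\sigma_w$ and there is no special cross.
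\end{proof}

\subsection{Degeneration of the orbit closures}
Order the monomials lexicographically, with $z_{nn}>z_{n,n-1}>\dots>z_{12}>z_{11}$.

\begin{theorem}\label{th:groebner}
The initial ideal of the prime ideal of $X_w$ is
\[
\init I(X_w)=\bigcap_{D\in PD(w)\text{ reduced}}\big(z_{ij}\ |\ (i,j)\text{ is a cross of }D\big).
\]
In particular, the degree of $X_w$ is the number of reduced pipe dreams.
\end{theorem}

\begin{proof}
Let $I_l(\sigma)$ be the ideal of the scheme $\varphi_l^{-1}(Y_\sigma)$. By Lemma \ref{le:smooth} it is radical, and $I_{n^2}(\sigma_w)=I(X_w)$. Let $k$ be the position of the $l$-th box. If $\sigma$ is generic at $k$, then $Y_\sigma$ is a union of fibers of $\pi_k$, so $I_l(\sigma)$ is generated by $I_{l-1}(\sigma)$.

Suppose that $\sigma$ is special at $k$. Let $\mathcal I$ be the ideal sheaf of the reduced scheme $\widetilde Y=\bar\varphi_l^{-1}(Y_\sigma)$. We know that $\pi_{k*}\OO_{Y_\sigma}=\OO_{\pi_k(Y_\sigma)}$. Flat base change along $H\times\C^{l-1}\to\Fl_k$ gives
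\[
H^0(\OO_{\widetilde Y})=\C[z_1,\dots,z_{l-1}]/I_{l-1}(s_k\sigma).
\]
Hence $H^0(\mathcal I)=I_{l-1}(s_k\sigma)$ and $H^1(\mathcal I)=0$. The divisor $z_l=\infty$ meets $\widetilde Y$ in $\varphi_{l-1}^{-1}(Y_\sigma)$. By dimension it contains no component of $\widetilde Y$. So we have an exact sequence
\[
0\to\mathcal I\to\mathcal I(1)\to I_{l-1}(\sigma)\to0,
\]
which stays exact on global sections. Thus every $f\in I_{l-1}(\sigma)$ occurs in an element $z_lf+g\in I_l(\sigma)$, with $g$ independent of $z_l$.

Conversely, the homogenization in $z_l$ of an element of $I_l(\sigma)$ vanishes on $\widetilde Y$. So its leading coefficient lies in $I_{l-1}(\sigma)$. If the element does not involve $z_l$, it lies in $I_{l-1}(s_k\sigma)$. Since $I_{l-1}(s_k\sigma)\subset I_{l-1}(\sigma)$, we conclude that
\[
\init I_l(\sigma)=\init I_{l-1}(s_k\sigma)+z_l\init I_{l-1}(\sigma)
=\big(\init I_{l-1}(s_k\sigma)+(z_l)\big)\cap\init I_{l-1}(\sigma).
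\]
The two ideals on the right correspond to a generic cross and to an elbow in the $l$-th box. By induction, $\init I_l(\sigma)$ is the intersection of the ideals of crosses over all fillings with $\sigma(D)=\sigma$ and no special cross. Now take $l=n^2$ and $\sigma=\sigma_w$.
\end{proof}

\section{Matrices of any nilpotence order}\label{sec:nil}

\subsection{The recursion}
We first recall why $\overline\St_\kappa$ has good singularities. The map $A\mapsto(s-A)^{-1}V[[s]]$ identifies the nilpotent cone with an open subset of a Schubert variety in the affine Grassmannian \cite{Lu}. Modulo $V[[s]]$, this lattice consists of the series $\sum_{k\ge1}A^{k-1}q\,s^{-k}$ with $q\in V$. So $K_k(A)$ is its space of leading coefficients in degree $-k$. The position of these spaces relative to $F_\bullet$ is the invariant which classifies Iwahori orbits. Hence $\overline\St_\kappa$ is open in an affine Schubert variety. Such varieties are normal and have rational singularities \cite[Theorem 8.2.2]{Ku}.

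\begin{prop}\label{pr:rec}
Let $\Phi_\kappa=\cl(\St_\kappa\subset\gl_n)$. If $\kappa_i>\kappa_{i+1}$, then
\begin{equation}\label{rec}
\Phi_{s_i\kappa}=\frac{c(t_i/t_{i+1})\,s_i(\Phi_\kappa)-a'(t_i/t_{i+1})\,\Phi_\kappa}{e(t_i/t_{i+1})}.
\end{equation}
\end{prop}

For the four rows of \eqref{table}, the right side is given by the operators $\beta_i$, $A_i$, $\beta_i^K$, $A_i^K$ of \cite{RW}.

\begin{proof}
Put $\Omega_\kappa=\GL_n\times^B\St_\kappa\subset\GL_n/B\times\gl_n$. It is the preimage of a $\GL_n$-orbit of pairs of flags. So $\Omega^-=\Omega_\kappa$ and $\Omega^+=\Omega_{s_i\kappa}$ satisfy the assumptions of Lemma \ref{le:line} for the map forgetting the $i$-th space. Take $p=(F_\bullet,0)$ and $p'=(s_iF_\bullet,0)$, so that $\chi=t_i/t_{i+1}$. By \eqref{pullback} we have $\langle\Omega_\kappa\rangle_p=\Phi_\kappa/c(\gl_n)$. By $\GL_n$-invariance, $\langle\Omega_\kappa\rangle_{p'}=s_i(\Phi_\kappa)/c(\gl_n)$. The first relation of the lemma is now \eqref{rec}.
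\end{proof}

Regard a box as an operator $R(\chi)$ on the linear span of pairs of colours, taking (west, north) to (south, east). We write $R_i(\chi)$ when it acts on the letters $i,i+1$ of a word. For the four rows of the table, $R(\chi)$ equals
\[
1+x\theta,\qquad 1+x\theta,\qquad(1-\xi)\theta+\xi,\qquad(1-\xi)\theta+(1+y)\xi,
\]
where $\theta$ does not depend on $\chi$ and satisfies, respectively,
\[
\theta^2=0,\qquad\theta^2=1,\qquad\theta^2=\theta,\qquad(\theta-1)(\theta-y)=0.
\]
The operators $\theta_i$ satisfy the braid relations. Indeed, they give the usual actions on words of the nil-Hecke algebra, the symmetric group, the $0$-Hecke algebra (the transpose of sorting) and the Hecke algebra. Expanding the products, one obtains the unitarity and Yang--Baxter relations \cite{Ji}:
\begin{equation}\label{YB}
\begin{gathered}
R(\chi)R(\chi^{-1})=c(\chi)c(\chi^{-1}),\\
R_1(\chi)R_2(\chi\chi')R_1(\chi')=R_2(\chi')R_1(\chi\chi')R_2(\chi).
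\end{gathered}
\end{equation}

\begin{lemma}\label{le:exchange}
The vector $Z=\sum_\kappa Z_\kappa\,\kappa$ satisfies
\[
R_i(t_i/t_{i+1})\,Z=c(t_i/t_{i+1})\,s_i(Z),
\]
where $s_i$ acts only on the coefficients. In particular, the polynomials $Z_\kappa$ satisfy \eqref{rec}.
\end{lemma}

\begin{proof}
By conservation of colours, exactly $\#\{j\ |\ \kappa_j>k\}$ rows have east colour $k$. So all sums below are finite.

The grid is an operator $\mathbf G$ on words of length $2n$. It takes the west and north boundaries to the south and east boundaries. To get $Z$, raise the last $n$ output colours by one, take the trace over the last $n$ letters, and apply the result to $0^n$.

Let $\mathbf G'$ be the grid in which $t_i$ and $t_{i+1}$ are interchanged in the columns only. Repeated use of \eqref{YB} gives
\[
R_i\,\mathbf G=\mathbf G'R_{n+i},\qquad R_{n+i}\,\mathbf G'=s_i(\mathbf G)\,R_i,
\]
where every $R$ has the argument $t_i/t_{i+1}$. The weights depend only on the order of colours, so $R_{n+i}$ commutes with raising the colours. Under the trace it can therefore be moved from the right of $\mathbf G'$ to the left. Finally, $R_i$ multiplies $0^n$ by $c(t_i/t_{i+1})$. This proves the identity. Its coefficient at a word with $\kappa_i>\kappa_{i+1}$ is \eqref{rec}.
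\end{proof}

\subsection{Invertible blocks}
The next formula is a known case of the theory of matrix Schubert cells. We include a proof.

\begin{lemma}\label{le:inv}
Consider an $m\times m$ grid whose box $(i,j)$ has the character $r_i/t_j$, with independent variables $r_i,t_j$. Give colour $0$ to the west and south boundaries, and colour $1$ to the north and east boundaries. The total weight of the colourings is $\cl(\GL_m\subset\C^{m\times m})$.
\end{lemma}

\begin{proof}
For the fundamental classes we must get $1$. A generic cross adds one inversion to the word on the frontier, and a special cross removes one. The first and last words are both $0^m1^m$. So a colouring of nonzero weight has no crosses. There is one such colouring. All its elbows are generic, and its weight is $1$.

For $\csm$ and $\mC$ we prove more, by induction on the number $m'$ of columns. Let the south boundary be any word $\gamma\in\{0,1\}^{m'}$, and leave the east boundary free. We claim that the total weight is the class of the set of matrices $C$ for which $\ker C\cap F_j$ jumps exactly when $\gamma_j=1$.

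Both sides satisfy \eqref{rec}. For the classes, the proof of Proposition \ref{pr:rec} applies. For the weights, move $R_i$ by \eqref{YB} to the constant north boundary. If $\gamma_1=1$, then the first column of $C$ is zero and the first column of the grid consists of generic crosses, so the claim holds by induction. By \eqref{rec} it holds for all $\gamma\neq0$. Since $e+a=e'+a'=c$, the sum over all $\gamma$ is $\prod c(r_i/t_j)$ on both sides. So the claim holds for $\gamma=0$ too. For $m'=m$ and $\gamma=0$, conservation of colours forces the east boundary to be $1^m$.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{th:nil}]
We use induction on $n$, the case $n=0$ being trivial. Both sides satisfy \eqref{rec}, so we may assume that
\[
\kappa_1\ge\dots\ge\kappa_d>0,\qquad\kappa_{d+1}=\dots=\kappa_n=0.
\]
Take the nonzero numbers among $\kappa_1-1,\dots,\kappa_d-1$ and pad them by zeros to length $n-d$. Let $\mu$ and $\nu$ be the decreasing and the increasing arrangement, both indexed by $d+1,\dots,n$. Let $S$ be the symmetric group of these indices, $S_\nu$ the stabilizer of $\nu$, and $\rho\in S$ the reversal. Put
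\[
P=\prod_{i=1}^n\prod_{j=1}^d e(\chi_{ij}),\qquad
f=\rho(Z_\mu)\prod_{\nu_p<\nu_q}\frac{c(t_p/t_q)}{e(t_p/t_q)},
\]
where $Z_\mu$ is taken in the variables $t_{d+1},\dots,t_n$. By induction $Z_\mu=\cl(\St_\mu)$, and $f$ is $S_\nu$-invariant.

Let $\mathcal C$ be the set of matrices $(C_{jq})_{j\le d<q}$ such that $C_{jq}=0$ for $\nu_q>\kappa_j-1$, and such that for each $k\ge1$ the square block $\kappa_j-1=\nu_q=k$ is invertible. We show that both sides of the theorem equal
\begin{equation}\label{common}
P\sum_{\tau\in S/S_\nu}\tau\big(f\cdot\cl(\mathcal C)\big).
\end{equation}

\emph{The class.} A nilpotent matrix $A$ lies in $\St_\kappa$ if and only if $K_k(A)=\operatorname{span}(\varepsilon_j\,|\,\kappa_j\ge k)$ for all $k$. In particular $\ker A=F_d$. This means that
\[
A=\begin{pmatrix}0&C\\0&A'\end{pmatrix},
\]
where $A'$ is nilpotent and $C$ is injective on $\ker A'$. For such a matrix and $k\ge1$,
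\[
K_{k+1}(A)=\{CA'^{\,k-1}q\ |\ A'^{\,k}q=0\}=C\big(K_k(A')\big).
\]
So $A\in\St_\kappa$ if and only if, for all $k\ge1$, the map $C$ sends $K_k(A')$ isomorphically onto $\operatorname{span}(\varepsilon_j\,|\,\kappa_j>k)$.

The map $A\mapsto K_\bullet(A')$ makes $\St_\kappa$ a $\GL_{n-d}$-equivariant bundle over a partial flag variety $Q$. Over the flag $K_k=\operatorname{span}(\varepsilon_q\,|\,\nu_q\ge k)$ its fiber is $(\rho\,\St_\mu\rho^{-1})\times\mathcal C$. The tangent characters of $Q$ at this flag are $t_p/t_q$ with $\nu_p<\nu_q$.

Embed $\St_\kappa$ as a graph in $Q\times\gl_n$. The class of the graph pushes forward to $\cl(\St_\kappa)$. For $[\,\cdot\,]_K$ this holds because the closure of the graph maps properly and birationally to $\overline\St_\kappa$, and both have rational singularities. (The former is a bundle whose fiber is $\overline\St_\mu$ times a linear space.) Localization on $Q$, together with \eqref{pullback}, gives \eqref{common}. The factor $P$ accounts for the zero columns.
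\medskip

\emph{The colourings.} In the first column all west colours are $0$. Once a vertical edge colour in this column is $0$, it stays $0$ down to the bottom. As $\kappa_1>0$, the column consists of generic crosses. The same holds, successively, for the first $d$ columns. They contribute $P$, and for $j\le d$ the east colour of row $j$ must be $\kappa_j-1$.

The boxes with $i,j>d$ form the glued grid of size $n-d$. Denote its vector by $Z'$. Below it lies a $d\times(n-d)$ rectangle, with west and south colours $0$ and east colours $\kappa_j-1$. Its total weight is a linear function $W$ of the north word, supported on the rearrangements of $\nu$. Thus
\[
Z_\kappa=P\cdot W(Z').
\]

We claim that $W(\nu)=\cl(\mathcal C)$. Go through the rows of the rectangle from the top, so that the east colours increase weakly. In a row with east colour $k$, the columns with $\nu_q>k$ stand at the right end and, by induction, still carry the colours $\nu_q$. An elbow in one of them would make the east colour larger than $k$. So these boxes are generic crosses. Consequently, for $k\ge1$, the rows with east colour $k$ carry off all copies of the colour $k$. The block $\kappa_j-1=\nu_q=k$ is then as in Lemma \ref{le:inv}, with $k$ in place of $1$. All remaining boxes are neutral, with colour $0$. These three kinds of boxes match the zero entries, the invertible blocks and the free entries of $\mathcal C$. This proves the claim.

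Extend the coefficients to rational functions. On the span of the rearrangements of $\nu$ put
\[
\tilde s_i\,\Psi=s_i\big(c(t_i/t_{i+1})^{-1}R_i(t_i/t_{i+1})\,\Psi\big),\qquad d<i<n.
\]
By \eqref{YB} this defines a semilinear action of $S$. By Lemma \ref{le:exchange} the vector $Z'$ is invariant. Moving $R_i$ through the rectangle to its constant south boundary shows that $W(\tilde\tau\,\Psi)=\tau(W(\Psi))$ for $\tau\in S$.

The vector $f\cdot\nu$ is fixed by $S_\nu$. Hence
\[
\Psi=\sum_{\tau\in S/S_\nu}\tilde\tau(f\cdot\nu)
\]
is invariant. Compute its coefficient at $\mu$, using the shortest coset representatives. Only the coset of $\rho$ is long enough to turn $\nu$ into $\mu$, and every step must then be a generic cross. So the coefficient is
\[
\rho\Big(f\prod_{\nu_p<\nu_q}\frac{e(t_p/t_q)}{c(t_p/t_q)}\Big)=Z_\mu .
\]
An invariant vector satisfies \eqref{rec}, so it is determined by its coefficient at $\mu$. Therefore $\Psi=Z'$, and
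\[
W(Z')=\sum_{\tau\in S/S_\nu}\tau\big(f\cdot W(\nu)\big)=\sum_{\tau\in S/S_\nu}\tau\big(f\cdot\cl(\mathcal C)\big).
\]
Thus $Z_\kappa$ equals \eqref{common} as well.
\end{proof}

\end{document}
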